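# Breathing spectrum of one-dimensional Bose gases at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the linear breathing response of a harmonically trapped one-dimensional Bose gas. For a quasicondensate we obtain the whole spectrum as explicit quadratures, to leading order in $\eta=k_BT/(N_0\hbar\omega)$, where $N_0$ is the Thomas-Fermi atom number. The bulk mode is Landau damped by a single family of quasiparticle orbits. For $k_BT\gg\mu$ its complex frequency is $[\sqrt3+(0.31-0.53\,i)\,\eta]\,\omega$. At weak coupling, the apparent rise of the breathing frequency from $\sqrt3\,\omega$ to $2\omega$ is a transfer of weight between two lines, and it is complete before the quasicondensate disappears. At arbitrary coupling and temperature, we express the mean-square frequency and the linewidth through Yang-Yang quantities, and show that the linewidth never vanishes.

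---

Collective oscillations give precise access to the equation of state of a trapped gas, and their decay shows how it relaxes. One-dimensional (1D) Bose gases are a special case. The underlying Lieb-Liniger model is integrable, so there is no reason for local thermal equilibrium to hold during the motion.

The breathing mode is well understood at zero temperature [1,2]. Fang *et al.* [3] measured it at finite temperature, between the quasicondensate (qBEC) and the ideal Bose gas (IBG). They described it by one frequency that moves from $\sqrt3\,\omega$ to $2\omega$, calculated from isentropic hydrodynamics and from a short-time expansion that assumes a sinusoidal signal. The hydrodynamic description was developed in Refs. [4–6]. Its limits in a uniform gas were recently assessed with generalized hydrodynamics (GHD) [7].

Classical-field simulations by Bayocboc and Kheruntsyan [8] showed that one frequency is not enough: the width beats between two damped components. These authors discussed Landau damping as a mechanism, and pointed out that the thermal tails form a bath that itself oscillates. We know of no analytic calculation of the frequencies, weights and decay of the two components.

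Here we provide that calculation, and replace the single frequency of Ref. [3] by a spectrum. We combine an exact response identity with the semiclassical treatment of Landau damping developed for three-dimensional condensates [9,10]. The qBEC and IBG results are leading terms of expansions whose small parameters we state. The results at general coupling are exact within Euler-scale GHD. We do not prove the convergence of these standard descriptions, and we do not treat the momentum distribution.

***System and quench protocol.*** We set $\hbar=m=k_B=\omega=1$, where $\omega$ is the trap frequency after the quench. The Hamiltonian is $H=K+U+Q$, with

$$K=\sum_j\frac{p_j^2}{2},\qquad U=g\sum_{j<k}\delta(z_j-z_k),\qquad Q=\sum_j\frac{z_j^2}{2},$$

and $g>0$. The gas starts in equilibrium with $H+\epsilon Q$, and $\epsilon$ is switched off at $t=0$. Define $\chi_{AB}$ by $\delta\langle A\rangle=-\chi_{AB}(\nu)\,a$ for a perturbation $aBe^{-i\nu t}$. To first order in $\epsilon$,

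$$\delta\langle Q\rangle(t)=2\epsilon\langle Q\rangle\int_0^\infty\frac{1-\cos\nu t}{\nu^2}\,d\sigma,\qquad d\sigma=\frac{\nu\,\mathrm{Im}\chi_{QQ}}{\pi\langle Q\rangle}\,d\nu .\tag{1}$$

We call the probability distribution $\sigma$ the breathing spectrum.

Let $D=\dot Q$ be the generator of dilations. As in Ref. [11], scaling gives $\dot D=2K+U-2Q=H+K-3Q$. A perturbation $aQ$ adds $-2aQ$ to the right side, and a perturbation $aK$ adds $2aK$. Neither changes $\langle H\rangle$ at first order. Hence

$$(3-\nu^2)\chi_{QQ}=\chi_{KQ}+2\langle Q\rangle,\qquad(3-\nu^2)\chi_{QK}=\chi_{KK}-2\langle K\rangle .$$

Time reversal gives $\chi_{KQ}=\chi_{QK}$, so for any atom number, coupling and temperature

$$\chi_{QQ}=\frac{2\langle Q\rangle}{3-\nu^2}+\frac{M(\nu)}{(3-\nu^2)^2},\qquad M=\chi_{KK}-2\langle K\rangle .\tag{2}$$

Expanding at large $\nu$ and using $\langle\dot D\rangle=0$,

$$\int\nu^2d\sigma=4-\frac{\langle U\rangle}{2\langle Q\rangle}\equiv\nu_F^2 .\tag{3}$$

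This is the formula of Ref. [3]. It is a moment of the spectrum, and need not be the frequency of any mode.

We consider large clouds, that is, weak traps at fixed $g$, $T$ and central chemical potential $\mu$. Let $\bar\nu^2$ and $\Delta^2$ be the mean and variance of $\nu^2$ in the limiting spectrum. Weight that escapes to microscopic frequencies can only remove part of the second moment, so $\bar\nu\le\nu_F$.

***Quasicondensate regime.*** Let $u=\mu-z^2/2$ be the local chemical potential. The Thomas-Fermi profile $u/g$ contains $N_0=4\sqrt2\,\mu^{3/2}/(3g)$ atoms and has $\langle Q\rangle=Q_0\equiv N_0\mu/5$. With $\gamma_0=g^2/\mu\ll1$ and the reduced temperature $\mathcal T=2T/g^2$, the expansion parameter is

$$\eta=\frac{T}{N_0}=\frac{3}{8\sqrt2}\,\gamma_0^{3/2}\,\mathcal T .$$

The ratio $T/\mu$ is arbitrary, provided $\eta\ln(2+T/\mu)\ll1$. Bogoliubov theory then applies in its density-phase form [12]. A quasiparticle with $\kappa=p^2/2$ has energy

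$$E=\sqrt{\kappa(\kappa+2u)}\quad(u>0),\qquad E=\kappa-u\quad(u<0).$$

Equation (2) is useful because the perturbation $aK$ leaves the Thomas-Fermi profile unchanged. It only replaces $\kappa$ by $(1+a)\kappa$. At leading order, $M$ is therefore the response of independent quasiparticles in a static background. The motion of the bulk and of the tails is then supplied by the identity.

We first need the orbits, which were studied for three-dimensional traps in Ref. [13]. From here on, quasiparticle energies are in units of $\mu$, and $z$ and $p$ are in units of $\sqrt\mu$.

Inside the bulk, $\dot p=z\kappa/E$ and $p^2z^2=2(\kappa^2+2\kappa-E^2)$. It follows that $1/\kappa$ oscillates harmonically. For an orbit starting at $z=0$,

$$\kappa(t)=\frac{E^2}{1+\sqrt{1+E^2}\,\cos\sqrt2\,t}.$$

The orbit reaches the edge when $\kappa=E$, at a time $t_1$. It then moves in the bare trap and turns after a further time $\arctan\sqrt E$. The quarter period is

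$$\tau(E)=\frac1{\sqrt2}\arccos\frac{E-1}{\sqrt{1+E^2}}+\arctan\sqrt E,\qquad\tau'(E)=-\frac{\sqrt E}{(1+E)(1+E^2)} .\tag{4}$$

Thus $\tau$ decreases strictly from $\pi/\sqrt2$ to $\pi/2$. An even perturbation couples to the frequencies $\nu_k=k\pi/\tau$, which fill the bands $\sqrt2\,k<\nu<2k$. The value $\sqrt3$ lies inside the first band and in no other. There is exactly one resonant energy:

$$\tau(E_*)=\pi/\sqrt3,\qquad E_*=1.401 .$$

The perturbation shifts $E$ by $a\mathcal K$, where $\mathcal K=\kappa\,\partial_\kappa E$. Along the orbit, $\mathcal K=(E^2+\kappa^2)/2E$ for $t<t_1$, and $\mathcal K=(E+1)\sin^2(\tau-t)$ for $t_1<t<\tau$. Define

$$J_k(E)=\int_0^\tau\mathcal K\cos\nu_kt\;dt,\qquad W(E)=\frac2\pi\int_0^E(E-E')\,\tau(E')\,dE' .$$

Let $f=(e^{\mu E/T}-1)^{-1}$ and $f'=\partial_Ef$. The phase-space measure $d\Lambda=dz\,dp/2\pi$ gives the density of states $2\tau/\pi$.

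The kinetic energy of a perturbed quasiparticle is $\mathcal K+a\kappa^2\partial_\kappa^2E$. The linearized Liouville equation gives the $k$th harmonic of $\delta f$ as $af'(J_k/\tau)\,\nu_k/(\nu_k-\nu)$. The thermal part of the response is therefore

$$\frac{\chi^T_{KK}}{\mu^2}=\int dE\,(-f')\frac{2}{\pi\tau}\sum_{k\in\mathbb Z}\frac{J_k^2\,\nu_k^2}{\nu_k^2-\nu^2}-\int d\Lambda\,f\,\kappa^2\partial_\kappa^2E ,\tag{5}$$

with $\nu\to\nu+i0$. Since $2J_0=\int p\,dz$ over a quarter orbit, $J_0=\pi W'/4$, and

$$\langle K\rangle_T=\mu^2\!\int d\Lambda\,f\mathcal K=\frac{\mu^2}{2}\int dE\,(-f')\,W .$$

To form $M$, we use

$$2\mathcal K+\kappa^2\partial_\kappa^2E=\tfrac14\partial_p(p^2\partial_pE)+\tfrac12\mathcal K .$$

Integrated against $f$, the first term on the right gives $\int d\Lambda\,(-f')\mathcal K^2$. By Parseval's identity, this cancels the $1$ in $\nu_k^2/(\nu_k^2-\nu^2)=1+\nu^2/(\nu_k^2-\nu^2)$.

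The zero-point energy $\Phi_{\rm vac}=-\sqrt2\,\mu^2/4$ follows the perturbation adiabatically and scales as $(1+a)^{-1/2}$. It adds $-3\Phi_{\rm vac}/4$ to $\chi_{KK}$ and $-\Phi_{\rm vac}/2$ to $\langle K\rangle$. Altogether,

$$\frac{M(\nu)}{\mu^2}=-\frac{\sqrt2}{16}+\int_0^\infty dE\,(-f')\,\mathcal M(E,\nu),\qquad
\mathcal M=\frac{2}{\pi\tau}\sum_{k\in\mathbb Z}\frac{J_k^2\,\nu^2}{\nu_k^2-\nu^2}-\frac W4 .\tag{6}$$

The grand potential is $-2Q_0+\Phi_1$, where $\Phi_1$ is the thermal plus zero-point part. Both terms scale as $1/\omega$, and $\Phi_1$ scales as $(1+a)^{-1/2}$. The Hellmann-Feynman theorem then gives

$$\langle Q\rangle=Q_0+\langle K\rangle .\tag{7}$$

Equations (2), (6) and (7) give the complete response at first order. In particular, away from $\nu=\sqrt3$,

$$\mathrm{Im}\,\chi_{QQ}=\frac{2\mu^2}{(\nu^2-3)^2}\sum_{k\ge1}\left[\frac{-f'J_k^2}{|\tau'|}\right]_{\tau(E)=k\pi/\nu}.\tag{8}$$

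The double pole in Eq. (2) is the first term in the expansion of a displaced simple pole, $Z/(3-\nu^2-\Sigma)$. Resumming it is the usual golden-rule step, valid when the damping is slow compared with the orbital motion.

We must check the residue, because for $T\gg\mu$ the tails can dominate $\langle Q\rangle$. The Appendix shows that at large $E$

$$\mathcal M=\frac{(E+1)^2}{2}\,\frac{\nu^2-3}{4-\nu^2}+O(\sqrt E),\qquad W=\frac{(E+1)^2}{2}+O(\sqrt E).\tag{9}$$

The large terms cancel from the residue and rebuild the pole of a free gas at $\nu=2$. Hence $Z=2Q_0$ at leading order, however heavy the tails are. Matching the double pole gives $Z\Sigma=M(\sqrt3)$, so

$$\nu_B-i\Gamma=\sqrt3-\frac{5\,M(\sqrt3)}{4\sqrt3\,N_0\mu}.\tag{10}$$

At $T=0$ this reduces to the known beyond-mean-field shift [14], $5\sqrt{3\gamma_0}/256$. The imaginary part comes from $E_*$ alone:

$$\Gamma=\frac{5J_1^2}{2\sqrt3\,E_*^2|\tau'|}\,\eta\left(\frac{y}{\sinh y}\right)^2=0.535\,\eta\left(\frac{y}{\sinh y}\right)^2,\qquad y=\frac{0.700\,\mu}{T}.\tag{11}$$

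The damping is activated for $T\ll\mu$ and linear in $T$ for $T\gg\mu$.

At $\nu=\sqrt3$ the $O(\sqrt E)$ term of $\mathcal M$ also vanishes. For $T\gg\mu$ we may then put $-f'=T/(\mu E^2)$ in Eq. (6). The Appendix gives $\mathrm{P}\!\int\mathcal M\,dE/E^2\simeq-0.43$. Restoring units,

$$\boxed{\;\omega_B-i\Gamma=\sqrt3\,\omega+(0.31-0.53\,i)\,\frac{k_BT}{N_0\hbar}\;}\tag{12}$$

The coupling constant has dropped out, and the damping exceeds the thermal shift.

The local expansion parameter $gT/u^{3/2}$ reaches one in an edge layer of relative width $\eta^{2/3}$. Power counting puts the relative correction from this layer at order $\eta$, up to logarithms.

***Ideal Bose gas regime.*** On the other side of the crossover, at weak coupling, $U=g\int\rho^2dz$ to first order in $g$. Writing $\dot D=2H-U-4Q$ gives $\ddot D+4D=-\dot U$. We linearize $\dot U$ with the continuity equation and $\partial_z\rho=-z\,\partial_\mu\rho$. In terms of the current $j$,

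$$D=\int z\,j\,dz,\qquad\ddot D=-\int z\,(4-2g\,\partial_\mu\rho)\,j\,dz .$$

The distribution $\sigma$ is the normalized spectrum of the Kubo autocorrelation of $D$, and the Kubo product of two currents is $\rho\,\delta(z-z')$. Therefore $\bar\nu^2$ and $\Delta^2$ are the mean and variance of $4-2g\,\partial_\mu\rho(z)$ under the weight $z^2\rho(z)$.

For a nondegenerate cloud of peak density $\rho_0$, the integrals are Gaussian:

$$4-\bar\nu^2=\frac{g\rho_0}{\sqrt2\,T},\qquad\frac{\Delta}{4-\bar\nu^2}=\sqrt{\frac{8}{3\sqrt3}-1}\simeq0.73 .\tag{13}$$

The rms width of the line is thus 73% of its shift. This width is first order in $g$ and requires no thermalizing collisions.

***Crossover in real space.*** We return to the qBEC and take $T\gg\mu$. The continuum (8) is then dominated by $k=1$ and $E\sim T/\mu$, where $J_1\simeq\pi E/8$ and $\nu_1\simeq2-8/(3\pi E^{3/2})$. Inserting this continuum and the pole (10) into Eq. (1) gives, at leading order,

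$$\frac{\delta\langle Q\rangle}{\epsilon}=\frac{2Q_0}{3}\Big[1-e^{-\Gamma t}\cos\nu_Bt\Big]+\frac{Q_T}{2}\Big[1-\mathrm{Re}\;e^{-2it}\,G(t/t_d)\Big],\tag{14}$$

where

$$Q_T=\frac{\pi^2T^2}{12},\qquad\frac1{t_d}=\frac{8}{3\pi}\Big(\frac\mu T\Big)^{3/2},\qquad G(s)=\frac3{\pi^2}\int_0^\infty\frac{x^2\,e^{\,is\,x^{-3/2}}}{4\sinh^2(x/2)}\,dx .$$

This is the beating found in Ref. [8]. The two components decay for different reasons. The bulk loses energy to resonant orbits, while the tails dephase because the bulk makes their period depend on energy. The second decay is not exponential: for small $s$, $1-G\propto s^{2/3}$.

The ratio of the weights of the two lines in $\sigma$ is

$$r=\frac{Q_T}{Q_0}=\frac{5\pi^2}{64\sqrt2}\,\gamma_0^{5/2}\,\mathcal T^2 .\tag{15}$$

By Eq. (7) and the virial theorem, $\langle U\rangle=2Q_0$. Equation (3) becomes $\nu_F^2=(3+4r)/(1+r)$, the weighted mean of the two lines.

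The weights are equal at $\gamma_0\simeq1.27\,\mathcal T^{-4/5}$, where $\eta\simeq0.38\,\mathcal T^{-1/5}$. For $\mathcal T\to\infty$, the whole rise of $\nu_F$ from $\sqrt3$ to $2$ therefore lies within the range of our expansion. It precedes the thermodynamic crossover at $\gamma_0\sim\mathcal T^{-2/3}$, and neither line moves appreciably while it takes place.

We now allow any $0<g<\infty$ and $T>0$. In GHD [15,16], the density $\rho_p$ of rapidities $\lambda$ obeys

$$\partial_t\rho_p+\partial_z(v\rho_p)-z\,\partial_\lambda\rho_p=0 .$$

Let $n$ be the local Yang-Yang filling [17], and let $\mathsf T$ be the operator with kernel $g/\{\pi[g^2+(\lambda-\lambda')^2]\}$. Dressing is defined by $h^{\rm dr}=(1-\mathsf Tn)^{-1}h$. Then $\rho_p=n\,1^{\rm dr}/2\pi$ and $v=\lambda^{\rm dr}/1^{\rm dr}$. Set $w=\rho_p(1-n)/T$.

We use two results of Ref. [18]. The static susceptibility between the charges $\int h_1\rho_p$ and $\int h_2\rho_p$ is

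$$(h_1,h_2)=\int dz\,d\lambda\;w\,h_1^{\rm dr}h_2^{\rm dr},$$

and replacing one charge by its current inserts a factor $v$. In linear response, observables therefore evolve as $\dot h=Lh$, with

$$(Lh)^{\rm dr}=v\,(\partial_zh)^{\rm dr}-z\,(\partial_\lambda h)^{\rm dr}.$$

The Yang-Yang equation gives $\partial_zn=-2\pi zw$ and $\partial_\lambda n=-2\pi vw$. Commuting the derivatives with the dressing, and writing $\varphi=h^{\rm dr}$, we obtain

$$(Lh)^{\rm dr}=(v\partial_z-z\partial_\lambda)\varphi+z\,\mathcal C\varphi,\qquad
\mathcal C\varphi=2\pi\!\int d\lambda'\,\mathsf T^{\rm dr}(\lambda,\lambda')\,w(\lambda')\,[v(\lambda)-v(\lambda')]\,\varphi(\lambda').\tag{16}$$

Here $\mathsf T^{\rm dr}=(1-\mathsf Tn)^{-1}\mathsf T$ is symmetric, and the flow $(v,-z)$ preserves the measure $w$. So $L$ is antisymmetric.

The observable $D$ corresponds to $d=z\lambda$, and the limiting spectrum is the spectral distribution of $|L|$ in the vector $d$. Equation (16) gives

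$$(Ld)^{\rm dr}=v\lambda^{\rm dr}-z^2\,1^{\rm dr},\qquad(L^2d)^{\rm dr}=-zY,\qquad Y=2\lambda^{\rm dr}+(v\partial_\mu+\partial_\lambda-\mathcal C)(v\lambda^{\rm dr}).$$

We also have $\int w(\lambda^{\rm dr})^2d\lambda=\rho$ and $\int w(1^{\rm dr})^2d\lambda=\partial_\mu\rho$. An integration by parts gives $\int z^4\partial_\mu\rho\,dz=3\int z^2\rho\,dz$. The norms of $Ld$ and of $L^2d+\bar\nu^2d$ then yield

$$\bar\nu^2=1+\frac{\int dz\,d\lambda\;w\,(v\lambda^{\rm dr})^2}{\int dz\,z^2\rho},\qquad
\Delta^2=\frac{\int dz\,d\lambda\;w\,z^2\,(Y-\bar\nu^2\lambda^{\rm dr})^2}{\int dz\,z^2\rho}.\tag{17}$$

These formulas involve equilibrium quantities only. They have two consequences.

First, the two theories of Ref. [3] bracket the true rms frequency. The integral $B=\int w(v\lambda^{\rm dr})^2d\lambda$ is the squared norm of the pressure projected on all conserved charges. Projecting only on atom number and energy gives $\rho c_s^2$, with $c_s$ the isentropic sound speed. Hence $B\ge\rho c_s^2$, and the difference is the viscous Drude weight studied in Ref. [19].

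Now $1+\int\rho c_s^2\,dz/\int z^2\rho\,dz$ is the Rayleigh quotient of isentropic hydrodynamics for a displacement proportional to $z$. It bounds the square of the lowest hydrodynamic breathing frequency $\nu_H$ from above. Therefore

$$\nu_H\le\bar\nu\le\nu_F<2 .\tag{18}$$

In the qBEC, the large-$\nu$ limit of Eq. (5), with its zero-point term, gives

$$\nu_F^2-\bar\nu^2=\frac{\mu^2}{2\langle Q\rangle}\int d\Lambda\,\big(f+\tfrac12\big)\,\kappa^2\,|\partial_\kappa^2E|>0 .$$

Equation (3) thus overestimates even the rms frequency of the slow signal.

Second, the oscillation is never sinusoidal. By Eq. (17), $\Delta=0$ would require $Y=\bar\nu^2\lambda^{\rm dr}$ at every position. Far in the tails $n\to0$, so $\lambda^{\rm dr}\to\lambda$ and $Y\to4\lambda$. This would force $\bar\nu=2$, contradicting Eq. (18). Hence $\Delta>0$ at every finite coupling and nonzero temperature.

***Lifetime of the oscillations.*** The coldest simulation of Ref. [8] has $\gamma_0^{3/2}\mathcal T=0.39$, or $\eta\simeq0.10$. With no adjustable parameter, Eq. (12) gives $\nu_B\simeq1.76$ and $\Gamma\simeq0.055$. The reported values are $1.77$–$1.80$ and about $0.04$. The energy cutoff of that simulation, $E\simeq4.4$, ends the first band at $\nu_1\simeq1.92$, and the reported tail frequency is $1.90$–$1.92$. This agreement is as good as one can expect, since neither $\eta$ nor the quench amplitude is very small there.

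Two conditions restrict the exponential decay. The first is that $\Gamma$ exceed the spacing of the quantized resonance frequencies, which by Eq. (4) is $0.14/\mu$.

The second is that the amplitude be small. If the radius is scaled by $b=1+\beta\cos\sqrt3\,t$, the quasiparticle energy in the comoving frame is $E(\kappa/b,u)/b$. Its resonant part has amplitude $\beta J_1/\tau$. Orbits near $E_*$ then librate at the frequency

$$\left(\frac{\pi^2|\tau'|J_1\,\beta}{\tau^4}\right)^{1/2}\simeq0.23\sqrt\beta .$$

Landau damping saturates when this frequency exceeds $\Gamma$ [20], which for $T\gg\mu$ means $\beta\gtrsim5\eta^2$. The qBEC data of Ref. [3], with $\beta\approx0.2$, lie in this range. Saturation is therefore a plausible reason for the long lifetime observed there, although we have not calculated the nonlinear evolution.

***Conclusions.*** A trapped 1D Bose gas at finite temperature has a breathing spectrum of nonzero width, whose mean and variance follow from Eq. (17). In the quasicondensate the spectrum is known in full at leading order. It consists of a Landau-damped bulk mode and a band of thermal orbits, and the crossover previously assigned to one frequency is the exchange of weight between them. Weak quenches could test Eq. (12) directly. The full line shape at $\eta\sim1$ remains open, and Eq. (16) is the operator that determines it.

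---

***Appendix: orbit integrals.*** Put $\theta=\arctan\sqrt E$, so that $t_1=\tau-\theta$. Integrating by parts with Eq. (4) gives

$$J_0=\tfrac12(E\tau+P_1),\qquad W=(E^2\tau+2EP_1-P_2)/\pi,$$

$$P_1=\theta-\frac1{2\sqrt2}\ln\frac{E+\sqrt{2E}+1}{E-\sqrt{2E}+1},\qquad P_2=2\sqrt E-\theta+t_1-\frac\pi{\sqrt2}.$$

For $k\ge1$, subtracting the constant $E/2$ from $\mathcal K$ gives

$$J_k=\int_0^{t_1}\frac{\kappa^2}{2E}\cos\nu_kt\,dt+\frac{(-1)^k}{2}\int_0^\theta\big[1-(E+1)\cos2x\big]\cos\nu_kx\,dx .$$

At $E_*=1.4008$ we have $t_1=0.9445$, $\theta_*=0.8693$ and $|\tau'|=0.1664$. The two terms of $J_1$ are $0.1354$ and $0.2125$, so $J_1=0.3479$. These values give the constant in Eq. (11).

For large $E$, let $\bar E=E+1$ and $\delta=\tau/\pi-1/2\simeq2/(3\pi E^{3/2})$. While the orbit crosses the bulk, $\mathcal K$ lies below $\bar E\sin^2(\tau-t)$ by $2u$ at leading order, and $\int_0^{t_1}2u\,dt\simeq2\pi E\delta$. Consequently

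$$J_0\simeq\frac{\pi\bar E}{4}(1-4\delta),\qquad J_1\simeq\frac{\pi\bar E}{8}(1-13\delta),$$

with errors $O(E^{-3/2})$, while $J_{k\ge2}=O(E^{-1/2})$. Also $\nu_1^2\simeq4(1-4\delta)$, and the closed form above gives

$$W=\bar E^2/2-8E^2\delta+1/\sqrt2+O(E^{-1/2}).$$

These expansions imply Eq. (9). At $\nu^2=3$,

$$\mathcal M=\tfrac38\bar E^2(1-12\delta)-\tfrac14\bar E^2(1-10\delta)-\tfrac14W+O(E^{-1/2})\;\longrightarrow\;-\frac{\sqrt2}{8}.$$

This limit checks the calculation. Replacing $f$ by $f+\tfrac12$ adds $\mathcal M(\infty)/2=-\sqrt2/16$, which is the zero-point term obtained independently in Eq. (6).

Finally, $\mathrm P\!\int\mathcal M\,dE/E^2=\mathrm P\!\int_0^{\pi/2}F\,d\theta$, where $F=2\mathcal M\cos\theta/\sin^3\theta$ at $\nu=\sqrt3$. The function $F$ vanishes at both ends. Evaluation by hand gives:

| $\theta$ | $\pi/12$ | $\pi/6$ | $\pi/4$ | $\pi/3$ | $5\pi/12$ |
|---|---|---|---|---|---|
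| $E$ | 0.0718 | 1/3 | 1 | 3 | 13.93 |
| $\mathcal M$ | −0.0027 | −0.0585 | −0.792 | 0.543 | 0.100 |
| $F$ | −0.304 | −0.810 | −3.169 | 0.836 | 0.058 |

The pole of $F$ is $0.2359/(\theta-\theta_*)$, and its principal value is $-0.051$. Simpson's rule for the remainder gives $-0.376$. The sum, $-0.43$, gives the real part of Eq. (12), which we quote to two digits.
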